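\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\numberwithin{equation}{subsection}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\si{\sigma}
\def\de{\delta}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\cq{{/\!\!/}}
\let\on=\operatorname

\title[Puiseux's theorem over invariants]
{A short proof of Puiseux's theorem \\ for lifts over invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Puiseux's theorem, reductive groups, lifting over invariants,
curve selection, Denjoy--Carleman classes}
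\subjclass[2020]{14L24, 14L30, 14P10, 26E10}

\begin{document}

\begin{abstract}
Let $V$ be a finite dimensional rational representation of a complex reductive
group $G$. Losik, Michor, and Rainer proved that a normally nonflat curve in
$V \cq G$ of class $C^\infty$ (resp.\ of Denjoy--Carleman class $C^M$) lifts
locally to a curve of the same class in $V$ after a power substitution.
We give a short proof which uses neither induction nor reduction to slice
representations. We lift a sequence of points of the curve by vectors of minimal
length, pass from this sequence to an analytic arc, and correct the arc by one
application of the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let a complex reductive group $G$ act rationally on a finite dimensional complex
vector space $V$, and let $\si : V \to \C^n$ be given by homogeneous generators
of $\C[V]^G$. Its image is the categorical quotient $V \cq G$. A lift of a curve
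$c$ in $V \cq G$ is a curve $\bar c$ in $V$ with $\si \circ \bar c = c$ all of
whose points have closed orbits.

For the symmetric group acting on $\C^n$, to lift a curve is to parameterize the
roots of a family of monic polynomials. If the family is holomorphic, Puiseux's
theorem provides holomorphic roots after a substitution $t \mapsto t^N$.
Generic smooth families were treated by Rainer \cite{RainerAC}.
Losik, Michor, and Rainer \cite[Theorem 3.3]{LMR} extended this to all
representations: if $c$ is smooth (resp.\ $C^M$) and normally nonflat at $t_0$,
then, for some $N$, the curves $t \mapsto c(t_0 \pm (t-t_0)^N)$ have smooth
(resp.\ $C^M$) lifts near $t_0$.

Their proof is a recursive algorithm modeled on \cite{AKLM}. It removes fixed
vectors, passes to slice representations, and divides by powers of the parameter,
until the curve meets the principal stratum or vanishes identically. One has to
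check that each of the three reductions preserves normal nonflatness, and that the
recursion ends. The later work \cite{RainerRG}, \cite{PR21} on several variables
and on Sobolev lifts also proceeds by induction over slice representations;
see \cite{PR23} for a survey. We know of no earlier proof of a different kind.

In this paper we prove the same statement (theorem \ref{main}) without changing
the group or the representation along the way. The point is that
\emph{it is enough to lift a sequence of points $c(t_j)$}.
In section \ref{secseq} we show that bounded sequences have bounded lifts
(lemma \ref{bounded}). We also show that a convergent sequence of solutions of a
polynomial system, along which the Jacobian is bounded below by a power of $t_j$,
gives rise to a smooth solution after a power substitution (lemma \ref{curve}).
In section \ref{secmain} we put the two facts together. Normal nonflatness is used
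only to select a stratum and to bound the Jacobian. The holomorphic version
follows as a corollary.

The tools are classical. Besides the basic properties of Luna's stratification,
in terms of which the theorem is formulated, we use the Kempf--Ness theorem, the
curve selection lemma, and {\L}ojasiewicz's inequality, the last two only for
semialgebraic data. Lemma \ref{bounded} combines the properness of $\si$ on the
Kempf--Ness set (cf.\ \cite{Schwarz89}) with the averaging argument behind
Palais's principle of symmetric criticality \cite{Palais}; it is close to Luna's
criterion for closed orbits \cite{Luna75}. The substitution in the second half of
lemma \ref{curve} is that of Tougeron's implicit function theorem
\cite[Chapter III]{Tougeron}, familiar from Artin approximation \cite{Rond}.
The extra unknown in \eqref{Phi} is a variant of a Lagrange multiplier.

\section{Preliminaries}

\subsection{The setting} \label{setting}
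Cf.\ \cite{PV}. Throughout, $G$ is a reductive linear algebraic group over $\C$,
not necessarily connected, with Lie algebra $\mathfrak g$, and $V$ is a finite
dimensional rational $G$-module. We fix homogeneous generators
$\si_1,\dots,\si_n$ of $\C[V]^G$ of positive degrees and identify $V \cq G$ with
the closed subvariety $\si(V) \subseteq \C^n$, where $\si=(\si_1,\dots,\si_n)$.
Every nonempty fiber of $\si$ contains a unique closed orbit, and this orbit lies
in the closure of each orbit of the fiber.

\subsection{Luna's stratification} \label{strat}
Cf.\ \cite{Luna73}, \cite[Section 6.9]{PV}, \cite[Section I.5]{Schwarz80}, and the
summary in \cite[Section 1]{KR}.
Sorting the closed orbits by the conjugacy class of their isotropy groups divides
$V \cq G$ into finitely many smooth, irreducible, locally closed subvarieties, the
\emph{strata}. Let $A_s$ be the union of the strata of dimension at most $s$, with
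$A_{-1}=\emptyset$. Let $S$ be a stratum of dimension $s$, and let $L$ be the
isotropy group of a point of a closed orbit over $S$. Then $L$ is reductive, and
we have the following standard facts.
\begin{enumerate}
\item The Zariski closure $\overline S$ equals $\si(V^L)$ and is a union of
strata. In particular, $S = \overline S \setminus A_{s-1}$.
\item The open subset $V^L \cap \si^{-1}(S)$ of $V^L$ consists of the points with
closed orbit and isotropy group $L$. It is a principal $N_G(L)/L$-bundle over $S$;
in particular, $\si$ maps it submersively onto $S$.
\end{enumerate}
(The bundle is often defined as the set of points with closed orbit and isotropy
group $L$. This is the same set: for $x \in V^L \cap \si^{-1}(S)$ the closure of
$G.x$ contains a closed orbit of dimension $\dim G/L \ge \dim G.x$, so $G.x$ is
that orbit, and $G_x \supseteq L$ is conjugate, hence equal, to $L$.)

\subsection{Normal nonflatness} \label{gen}
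Cf.\ \cite[2.5]{LMR}. Let $c$ be a curve in $V \cq G$, smooth as a map to $\C^n$,
and let $s$ be least such that $c(t) \in A_s$ for all $t$ near $t_0$. One calls
$c$ \emph{normally nonflat at $t_0$} if some polynomial $f$ vanishes on $A_{s-1}$
while $f \circ c$ has nonzero Taylor series at $t_0$. Real analytic curves have
this property, because $A_{s-1}$ is Zariski closed and $s$ is minimal.

\subsection{Classes of smooth germs} \label{DC}
Cf.\ \cite{Thilliez} and \cite[Section 4]{BM}. A \emph{DC-weight sequence} is a
non-decreasing sequence $M=(M_k)$ with $M_0=1$, $M_k^2 \le M_{k-1}M_{k+1}$, and
$\sup_{k \ge 1} (M_{k+1}/M_k)^{1/k}<\infty$. A smooth map $\varphi$ is of class
$C^M$ if on each compact set $|\p^\alpha \varphi| \le
C \rho^{|\alpha|} |\alpha|!\, M_{|\alpha|}$ for all $\alpha$ and some $C,\rho>0$.
The constant sequence gives the real analytic class.

From now on $\cC$ stands for $C^\infty$ or for $C^M$, where $M$ is any DC-weight
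sequence. We use only two properties: $\cC$ contains the real analytic maps and is
stable under composition; and if $\varphi$ is a $\cC$-germ at $0 \in \R$ with
$\varphi(0)=0$, then $\varphi(t)/t$ is a $\cC$-germ.

\subsection{Three classical results} \label{tools}
Let $\<\cdot,\cdot\>$ be a Hermitian inner product on $V$ which is invariant under
a maximal compact subgroup of $G$.

\begin{theorem*}[Kempf--Ness; \cite{KN}, {\cite[Theorem 6.18]{PV}}]
If $\<\xi.x,x\>=0$ for all $\xi \in \mathfrak g$, then the orbit $G.x$ is closed.
\end{theorem*}

\begin{theorem*}[Curve selection; {\cite[Lemma 3.1]{Milnor}},
{\cite[Proposition 8.1.13]{BCR}}]
If $e$ lies in the closure of a semialgebraic set $E \subseteq \R^d$, then there is
a real analytic germ $\gamma : \R,0 \to \R^d$ with $\gamma(0)=e$ and
$\gamma(t) \in E$ for small $t>0$.
\end{theorem*}

\begin{theorem*}[{\L}ojasiewicz's inequality; {\cite[Corollary 2.6.7]{BCR}}]
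If $\varphi$ and $\psi$ are continuous semialgebraic functions on a compact
semialgebraic set and $\psi^{-1}(0) \subseteq \varphi^{-1}(0)$, then
$|\varphi|^l \le C|\psi|$ for some integer $l \ge 1$ and some $C>0$.
\end{theorem*}

\section{From sequences to curves} \label{secseq}

\begin{lemma} \label{bounded}
Let $L \subseteq G$ be a reductive subgroup and $(y_j)$ a bounded sequence in
$\si(V^L)$. Then there is a bounded sequence $(x_j)$ in $V^L$ with $\si(x_j)=y_j$
whose accumulation points have closed $G$-orbits.
\end{lemma}

\begin{demo}{Proof}
Let $L_0$ be a maximal compact subgroup of $L$; it is Zariski dense, so
$V^{L_0}=V^L$. Choose an inner product invariant under a maximal compact subgroup
of $G$ containing $L_0$. Let $x_j$ be a point of least norm in
$V^L \cap \si^{-1}(y_j)$.

For $\xi \in \mathfrak g$ put $\xi_0 := \int_{L_0} \on{Ad}(g)\xi \, dg$, with
normalized Haar measure. The elements $\exp(\lambda \xi_0)$, $\lambda \in \C$,
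commute with $L_0$ and so preserve $V^L \cap \si^{-1}(y_j)$. By minimality,
$\<\xi_0.x_j,x_j\>=0$. Since $L_0$ is unitary and fixes $x_j$, the left-hand side
equals $\<\xi.x_j,x_j\>$. Thus $x_j$ lies in the closed cone
$Z := \{x : \<\xi.x,x\>=0 \text{ for all } \xi \in \mathfrak g\}$, whose points
have closed orbits by the Kempf--Ness theorem.

If $(x_j)$ were unbounded, then, by homogeneity, the vectors $x_j/|x_j|$ would
accumulate at a unit vector in $Z \cap \si^{-1}(0)$. But $\{0\}$ is the only closed
orbit in $\si^{-1}(0)$.
\qed\end{demo}

The second lemma does not involve the group.

\begin{lemma} \label{curve}
Let $\Phi(z,y)$ be a polynomial map $\R^p \times \R^q \to \R^q$ and put
$\Delta := \det\big(\p_z\Phi \, (\p_z\Phi)^\top\big)$. Let $c : \R,0 \to \R^q$ be a
$\cC$-germ. Suppose that there are $k \in \N$ and sequences $t_j \searrow 0$ and
$z_j \to z_\infty$ such that
\[
\Phi(z_j,c(t_j))=0 \quad\text{and}\quad \Delta(z_j,c(t_j)) > t_j^k .
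\]
Then there are a positive integer $N$ and a $\cC$-germ $z : \R,0 \to \R^p$ with
$z(0)=z_\infty$ and $\Phi(z(t),c(t^N))=0$.
\end{lemma}

\begin{demo}{Proof}
Let $P$ be the Taylor polynomial of $c$ at $0$ of order $2k+1$. The semialgebraic set
\[
E := \big\{(t,z,y) : t>0,\ \Phi(z,y)=0,\ \Delta(z,y)>t^k,\
|y-P(t)|<t^{2k+1}\big\}
\]
contains $(t_j,z_j,c(t_j))$ for large $j$. Curve selection gives a real analytic
germ which starts at $(0,z_\infty,c(0))$ and lies in $E$ for $t>0$. After an
increasing analytic change of parameter it has the form $(t^N,a(t),b(t))$.
Then $\Phi(a,b)=0$ identically, and, with $\de := \Delta(a,b)$,
\[
\de(t) > t^{Nk} \quad\text{and}\quad c(t^N)-b(t) = O(t^{2Nk+N})
\qquad\text{as } t \searrow 0.
\]
So $c(t^N)-b(t)$ vanishes at $0$ to higher order than the analytic germ $\de^2$.
By \ref{DC},
\begin{equation} \label{h}
c(t^N) = b(t) + \de(t)^2 h(t), \qquad \text{where $h$ is a $\cC$-germ and } h(0)=0.
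\end{equation}

Let $D := \p_z\Phi(a,b)$ and $B := D^\top \on{adj}(DD^\top)$, so that
$DB = \de \cdot \on{Id}$. In the Taylor expansion of $\Phi$ at $(a,b)$, each term
other than $D(z-a)$ has degree at least two in $z-a$ or at least one in $y-b$.
Hence, for $u,\eta \in \R^q$,
\[
\Phi(a+\de B u,\, b+\de^2 \eta) = \de^2 \big(u + Q(t,u,\eta)\big),
\]
where $Q$ is real analytic and $Q(t,u,0)=O(|u|^2)$. By the analytic implicit
function theorem, $u+Q(t,u,\eta)=0$ has an analytic solution $u(t,\eta)$ with
$u(0,0)=0$. In view of \eqref{h}, we may take
$z(t) := a(t)+\de(t)B(t)\,u(t,h(t))$.
\qed\end{demo}

\section{Lifting after a power substitution} \label{secmain}

\begin{theorem}[{\cite[Theorem 3.3]{LMR}}] \label{main}
Let $M$ be a DC-weight sequence and $I \subseteq \R$ an open interval. Let
$c : I \to V \cq G \subseteq \C^n$ be smooth (resp.\ $C^M$) and normally nonflat at
$t_0 \in I$. Then, for some positive integer $N$, both curves
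$t \mapsto c(t_0 \pm (t-t_0)^N)$ have smooth (resp.\ $C^M$) lifts $\bar c^\pm$ near
$t_0$. The value $\bar c^\pm(t_0)$ can be any prescribed point $v$ of the closed
orbit over $c(t_0)$.
\end{theorem}

\begin{demo}{Proof}
Let $t_0=0$, and let $s$ and $f$ be as in \ref{gen}. For some $m$ we have
$|f(c(t))| \ge t^m$, and hence $c(t) \in A_s \setminus A_{s-1}$, for small $t>0$.
By \ref{strat}(1), the $s$-dimensional strata partition $A_s \setminus A_{s-1}$
into finitely many relatively closed sets. By connectedness, $c(t)$ lies in a
single stratum $S$ for small $t>0$. Write $\overline S=\si(V^L)$ as in \ref{strat}.

\smallskip
(1) \emph{The equation.}
Let the components of $F : \C^n \to \C^r$ generate the ideal of $\overline S$, and
consider the polynomial matrix
$R(\tilde y,y) := \int_0^1 F'(y+\theta(\tilde y-y))\,d\theta$. Define a real
polynomial map $\Phi : (V^L \times \C^r) \times \C^n \to \C^n$ by
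\begin{equation} \label{Phi}
\Phi(z,y) := \si(x) - y + R(\si(x),y)^* w, \qquad z=(x,w),
\end{equation}
where $*$ denotes the Hermitian adjoint. If $y \in \overline S$, then
$R(\si(x),y)(\si(x)-y) = F(\si(x))-F(y)=0$, so the last term in \eqref{Phi} is
orthogonal to $\si(x)-y$. Therefore
\begin{equation} \label{implies}
y \in \overline S \ \text{ and } \ \Phi((x,w),y)=0
\quad\Longrightarrow\quad \si(x)=y.
\end{equation}

Now let $x \in V^L$ and $y=\si(x)$ satisfy $f(y) \ne 0$, so that $y \in S$. At the
point $((x,0),y)$ we have
\[
\p_z\Phi\,(\dot x,\dot w) = \si'(x)\dot x + F'(y)^* \dot w .
\]
The first summand ranges over $T_yS=\ker F'(y)$, by \ref{strat}(2), and the second
over its orthogonal complement. So $\p_z\Phi$ is onto. With $\Delta$ as in lemma
\ref{curve}, this says that the nonnegative polynomial
$x \mapsto \Delta((x,0),\si(x))$ on $V^L$ vanishes only where $f \circ \si$ does.

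\smallskip
(2) \emph{The solution.}
Lemma \ref{bounded} provides $t_j \searrow 0$ and $x_j \in V^L$ with
$\si(x_j)=c(t_j)$ such that, after passing to a subsequence, $x_j$ converges to a
point $x_\infty$ with closed orbit. Put $z_j := (x_j,0)$. Then
$\Phi(z_j,c(t_j))=0$, and {\L}ojasiewicz's inequality on a closed ball in $V^L$
containing all $x_j$ gives
\[
\Delta(z_j,c(t_j)) \ge C^{-1} |f(c(t_j))|^l > t_j^{lm+1}
\qquad\text{for large } j.
\]
Lemma \ref{curve} yields a positive integer $N_+$ and a $\cC$-germ $(x_+,w_+)$ in
$V^L \times \C^r$ which solves $\Phi(\,\cdot\,,c(t^{N_+}))=0$ and satisfies
$x_+(0)=x_\infty$. By \eqref{implies},
\begin{equation} \label{plus}
\si(x_+(t)) = c(t^{N_+}) \qquad\text{for small } t \ge 0.
\end{equation}
The orbit of $x_+(t)$ is closed: for $t>0$ by \ref{strat}(2), and for $t=0$ by the
choice of $x_\infty$.

The same argument for $t \mapsto c(-t)$ gives $N_-$ and $x_-$. Choose
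$g_\pm \in G$ with $g_\pm.x_\pm(0)=v$. Then $N := 2N_+N_-$ and
$\bar c^\pm(t) := g_\pm.x_\pm(t^{2N_\mp})$ are as required.
\qed\end{demo}

\begin{corollary}[{\cite[Theorem 3.4]{LMR}}]
For every holomorphic germ $c : \C,0 \to V \cq G$ there is a positive integer $N$
such that $\zeta \mapsto c(\zeta^N)$ has a holomorphic lift near $0$.
\end{corollary}

\begin{demo}{Proof}
The restriction of $c$ to $\R$ is real analytic, thus normally nonflat. The germ
$x_+$ constructed above is then real analytic and extends to a holomorphic germ in
$V^L$, for which \eqref{plus} persists by the identity theorem. For small
$\zeta \ne 0$ we have $f(c(\zeta^{N_+})) \ne 0$, so $G.x_+(\zeta)$ is closed by
\ref{strat}. The orbit of $x_+(0)=x_\infty$ is closed as well.
\qed\end{demo}

\begin{remark}
The integer $N$ comes from the curve selection lemma, which is commonly derived
from the parameterization of algebraic curves. So the classical algebraic case of
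Puiseux's theorem is an input here, and $N$ is not computed, whereas the algorithm
of \cite{LMR} computes an admissible $N$ step by step. On the other hand, the lift
is given by a single formula: it is a real analytic function of the parameter and
of the remainder $h$ in \eqref{h}.
\end{remark}

\end{document}
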